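\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\CJ{\mathcal J}
\def\m{\mathbf m}
\def\bC{\mathbf C}

\begin{document}

\title[Higher dimensional Frobenius problem]{Higher dimensional Frobenius problem:
A short proof of the growth formula and of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf Key words and phrases:} Frobenius problem, directional growth function, partition function, rigidity.}

\begin{abstract}
Fan, Rao and Zhang proved that a coplanar family of integral vectors is determined by its directional growth function, up to iteration and permutation. We give a short self-contained proof, which includes the existence of the growth function and its entropy formula. The formula is obtained without the coplanar condition. Rigidity is reduced, in all dimensions at once, to the fact that a polynomial in one variable which is not a monomial has a non-zero complex root.
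\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X_1,\dots,X_m\}$ be a family of vectors in $\Z^s$, with repetitions allowed. As in \cite{FRZ}, every family in this paper is assumed to span $\R^s$ and to lie in an open half-space. Thus we can fix $\alpha\in\R^s$ with $\langle X_j,\alpha\rangle\ge1$ for all $j$. Writing $\N=\{0,1,2,\dots\}$ and $\R^+=[0,\infty)$, we attach to $X$ the semi-group and the cone
$$
\CJ=X_1\N+\cdots+X_m\N,\qquad \bC_X=X_1\R^++\cdots+X_m\R^+.
$$

Fan, Rao and Zhang \cite{FRZ} studied $\CJ$ under the name of the \emph{higher dimensional Frobenius problem}. They were led to it by the question of Falconer and Marsh \cite{FM}: which contraction ratios give Lipschitz equivalent dust-like self-similar sets? Rao, Ruan and Wang \cite{RRW} had answered this for ratios of full rank. Rao and Zhang \cite{RZ} answered it for coplanar ratios, by showing that the growth function of $\CJ$ is a Lipschitz invariant and then applying the rigidity theorem of \cite{FRZ}.

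Our aim is a short proof of that rigidity theorem, starting from the definitions. We state the results in the next two subsections, and then compare the proof with earlier work.

\subsection{Directional growth function}
The \emph{multiplicity} $\m(z)$ of $z\in\CJ$ is the number of finite words $i_1\dots i_n$ over $\{1,\dots,m\}$ such that $X_{i_1}+\cdots+X_{i_n}=z$. For $x\in\bC_X$, let $\m(x)$ be the least multiplicity among the points of $\CJ$ nearest to $x$ in the Euclidean norm $\|\cdot\|$. For $u\in(\R^+)^m$, put
$$
|u|=\sum_{j=1}^m u_j,\qquad Mu=\sum_{j=1}^m u_jX_j,\qquad
H(u)=|u|\log|u|-\sum_{j=1}^m u_j\log u_j,
$$
where $0\log0=0$. The function $H$ is continuous, satisfies $H(\lambda u)=\lambda H(u)$ for $\lambda\ge0$, and is the usual entropy on probability vectors.

\begin{theorem}\label{thm-growth}
For every unit vector $\theta\in\bC_X$, the limit
$\gamma_X(\theta):=\lim_{k\to\infty}k^{-1}\log\m(k\theta)$ exists, and
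\begin{equation}\label{eq-gamma}
\gamma_X(\theta)=\max\{H(u):\ u\in(\R^+)^m,\ Mu=\theta\}.
\end{equation}
\end{theorem}

The function $\gamma_X$ is the \emph{directional growth function} of $X$. Its existence is \cite[Theorem 1.2]{FRZ}. The family $X$ is called \emph{$\eta$-coplanar} if $\langle\eta,X_j\rangle=1$ for all $j$. In this case $Mu=\theta$ forces $|u|=\langle\theta,\eta\rangle$, and \eqref{eq-gamma} becomes the formula of \cite[Theorem 1.3]{FRZ}:
$$
\gamma_X(\theta)=\langle\theta,\eta\rangle\max\Big\{H(p):\ p\text{ is a probability vector},\ Mp=\frac{\theta}{\langle\theta,\eta\rangle}\Big\}.
$$

\subsection{Rigidity results}
The \emph{$n$-th iteration} $X^{(n)}$ is the family of the $m^n$ sums $X_{i_1}+\cdots+X_{i_n}$. The main theorem is the following.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{FRZ}}]\label{thm-rigid}
Let $X=\{X_1,\dots,X_m\}$ be $\eta$-coplanar and let $Y=\{Y_1,\dots,Y_{m'}\}$ be $\eta'$-coplanar. If $\bC_X=\bC_Y$ and $\gamma_X=\gamma_Y$, then $\eta=c\eta'$ for a rational number $c>0$. Moreover, whenever $c=n/n'$ with integers $n,n'\ge1$, the family $X^{(n)}$ is a permutation of $Y^{(n')}$. In particular, if $\eta=\eta'$, then $m=m'$ and $X$ is a permutation of $Y$.
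\end{theorem}

We shall work with the \emph{partition function}
$$
Z_X(t)=\sum_{j=1}^m e^{\langle t,X_j\rangle},\qquad t\in\R^s.
$$
It is a Laurent polynomial in $e^{t_1},\dots,e^{t_s}$ whose coefficients count the occurrences of each vector in $X$. So it determines $X$ up to permutation. Since $Z_{X^{(n)}}=Z_X^n$, what we have to prove is that $Z_Y=Z_X^c$.

\subsection{Relation to earlier work}
The only earlier proof of Theorem \ref{thm-rigid} known to us is that of \cite{FRZ}; the case of linearly independent vectors goes back to \cite{RRW}. Our proof has three steps.

First, the growth function is obtained in \cite[Sections 2--4]{FRZ} from saturated cones, a variation estimate for $\m$ proved by induction on the faces of $\bC_X$, and an almost subadditive lemma. We replace all three by the remark that a bounded sequence of integral vectors takes finitely many values (Lemma \ref{lem-lift}). That lemma is a weak form of the proximity theorem of Cook, Gerards, Schrijver and Tardos \cite{CGST}. It is easy here because only one ray is involved. The rest of Section 2 is the standard counting of words by letter frequencies.

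Second, Jensen's inequality shows that $\gamma_X$ determines the set $\{Z_X\le1\}$ (Section 3). This replaces the constrained maximization and the differentiation of $\gamma_X$ in \cite[Sections 5, 7 and 8.1]{FRZ}. The underlying duality is known: see Quint \cite{Q} and Grigorchuk, Quint and Shaikh \cite{GQS}. The Legendre transform and the level set $\{Z_X=1\}$ also appear in \cite[Remark 7.3 and Section 8.1]{FRZ}.

Third, the two hyperplanes are shown to be parallel in \cite[Section 8]{FRZ} by intersecting algebraic curves when $s=2$, and then passing along the two-dimensional faces of the cone. We instead restrict $Z_X$ to the single line $\R\eta'$ and look at a complex zero nearest to the origin (Section 4). The equation in one variable that arises is an instance of the reciprocity relation between Laplace transforms of Letac and Mora \cite{LM}.

No result of these papers is used below. We need only Stirling's formula, Jensen's inequality, the fundamental theorem of algebra, and the logarithm and identity theorem for holomorphic functions on a disc.

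\section{\textbf{Directional growth: Proof of Theorem \ref{thm-growth}}}

For $z\in\CJ$, let $A(z)=\{v\in\N^m:\ Mv=z\}$. Integer parts of vectors are taken coordinatewise, and $O(1)$ denotes a vector which is bounded independently of $k$.

\begin{lemma}\label{lem-lift}
Let $u\in(\R^+)^m$, and let $z_1,z_2,\ldots\in\CJ$ satisfy $z_k=kMu+O(1)$. Then there exist $v_k\in A(z_k)$ with $v_k=ku+O(1)$.
\end{lemma}

\begin{proof}
Fix some $w_k\in A(z_k)$ for each $k$. The integral vectors $d_k=z_k-M\lfloor ku\rfloor$ are bounded, so they take finitely many values. Let $\ell=\ell(k)$ be the first index with $d_\ell=d_k$. Then $\ell\le k$, and $\ell$ ranges over a finite set. Put
$$
v_k=w_\ell+\lfloor ku\rfloor-\lfloor\ell u\rfloor.
$$
It follows that $v_k\in\N^m$, that $v_k=ku+O(1)$, and that $Mv_k=d_\ell+M\lfloor ku\rfloor=z_k$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-growth}.}
By the choice of $\alpha$,
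\begin{equation}\label{eq-bound}
|u|\le\langle Mu,\alpha\rangle\qquad\text{for all }u\in(\R^+)^m.
\end{equation}
Hence the non-empty set $K=\{u\in(\R^+)^m:\ Mu=\theta\}$ is compact, and $H$ attains its maximum on $K$ at some point $u^*$.

Sorting words by the number of occurrences of each letter, we have
$$
\m(z)=\sum_{v\in A(z)}\frac{|v|!}{v_1!\cdots v_m!},\qquad z\in\CJ.
$$
By \eqref{eq-bound} this sum has at most $(1+\langle z,\alpha\rangle)^m$ terms. By Stirling's formula, the logarithm of the term indexed by $v$ is $H(v)+O(\log(2+|v|))$. Therefore
\begin{equation}\label{eq-types}
\log\m(z)=\max_{v\in A(z)}H(v)+O\big(\log(2+\|z\|)\big).
\end{equation}

Let $z_k$ be a point of $\CJ$ nearest to $k\theta$ with $\m(z_k)=\m(k\theta)$. Since $M\lfloor ku^*\rfloor=k\theta+O(1)$ belongs to $\CJ$, we have $z_k=k\theta+O(1)$. Let $u^{(k)}$ maximize $H$ on $k^{-1}A(z_k)$. By \eqref{eq-types} and the homogeneity of $H$,
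$$
k^{-1}\log\m(k\theta)=H(u^{(k)})+o(1).
$$
As $Mu^{(k)}\to\theta$, the sequence $u^{(k)}$ is bounded by \eqref{eq-bound}, and its limit points lie in $K$. Thus $\limsup H(u^{(k)})\le H(u^*)$. On the other hand, Lemma \ref{lem-lift} gives $v_k\in A(z_k)$ with $v_k/k\to u^*$, so that $H(u^{(k)})\ge H(v_k/k)\to H(u^*)$. Hence the limit exists and equals $H(u^*)$. $\Box$

\medskip

Both proofs apply unchanged if $k$ runs through any increasing unbounded sequence of positive reals. So the limit may be taken over integer or over real $k$.

\section{\textbf{Rigidity (I): An identity for partition functions}}

The next lemma recovers the set $\{Z_X\le1\}$ from the growth function.

\begin{lemma}\label{lem-dual}
Let $t\in\R^s$. Then $Z_X(t)\le1$ if and only if $\gamma_X(\theta)+\langle t,\theta\rangle\le0$ for all unit vectors $\theta\in\bC_X$.
\end{lemma}

\begin{proof}
By \eqref{eq-gamma}, the second condition says that $H(u)+\langle t,Mu\rangle\le0$ for all $u\in(\R^+)^m$ with $\|Mu\|=1$. This inequality is homogeneous in $u$, and $Mu\ne0$ for $u\neq0$ by \eqref{eq-bound}. So it is equivalent to require it for all probability vectors $p$. By Jensen's inequality,
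$$
H(p)+\langle t,Mp\rangle=\sum_{j:\,p_j>0}p_j\log\frac{e^{\langle t,X_j\rangle}}{p_j}\le\log Z_X(t),
$$
with equality for $p_j=e^{\langle t,X_j\rangle}/Z_X(t)$. The condition therefore means that $\log Z_X(t)\le0$.
\end{proof}

\begin{lemma}\label{lem-id}
Under the assumptions of Theorem \ref{thm-rigid},
\begin{equation}\label{eq-id}
\sum_{i=1}^{m'}e^{\langle t,Y_i\rangle}Z_X(t)^{-\langle\eta,Y_i\rangle}=1\qquad\text{for all }t\in\R^s.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-dual}, $\{Z_X\le1\}=\{Z_Y\le1\}$. Since $Z_X(t-r\eta)=e^{-r}Z_X(t)$ for $r\in\R$, we get
$$
Z_Y(t-r\eta)\le1\quad\Longleftrightarrow\quad r\ge\log Z_X(t).
$$
By continuity, $Z_Y(t-r\eta)=1$ at $r=\log Z_X(t)$. This is \eqref{eq-id}.
\end{proof}

\section{\textbf{Rigidity (II): Proof of Theorem \ref{thm-rigid}}}

On the line $\R\eta'$, the identity \eqref{eq-id} becomes an equation of the following kind.

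\begin{lemma}\label{lem-zero}
Let $a_1,\dots,a_m$ and $b_1,\dots,b_{m'}$ be positive rational numbers, and let $f(w)=\sum_{j=1}^m e^{a_jw}$. If
\begin{equation}\label{eq-one}
\sum_{i=1}^{m'}f(w)^{-b_i}=e^{-w}\qquad\text{for all }w\in\R,
\end{equation}
then $a_1=\cdots=a_m$.
\end{lemma}

\begin{proof}
Suppose not, and let $N$ be a common denominator of the $a_j$. Then $f$ is a polynomial in $e^{w/N}$ which is not a monomial. This polynomial has a non-zero root, so $f$ has a complex zero. Let $w_0$ be a zero of $f$ of least modulus; $w_0\ne0$ since $f(0)=m$.

On the disc $D=\{w\in\mathbb C:\ |w|<|w_0|\}$ we can write $f=e^{\varphi}$, where $\varphi$ is holomorphic on $D$ and real on $D\cap\R$. Let $b=\max_i b_i$. Multiplying \eqref{eq-one} by $f(w)^b$ and using the identity theorem, we obtain
$$
\sum_{i=1}^{m'}e^{(b-b_i)\varphi(w)}=e^{-w}e^{b\varphi(w)}\qquad\text{for all }w\in D.
$$
Let $w\to w_0$ in $D$. Then $|e^{\lambda\varphi(w)}|=|f(w)|^\lambda\to0$ for every $\lambda>0$. So the right side tends to $0$, while the left side tends to $\#\{i:\ b_i=b\}\ge1$. This is a contradiction.
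\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-rigid}.}
Put $a_j=\langle\eta',X_j\rangle$ and $b_i=\langle\eta,Y_i\rangle$. These numbers are positive, because $\langle\eta,\cdot\rangle$ and $\langle\eta',\cdot\rangle$ are positive on $\bC_X\setminus\{0\}=\bC_Y\setminus\{0\}$. They are rational, because each of $\eta,\eta'$ is the unique solution of a linear system with integer coefficients.

Take $t=w\eta'$ in \eqref{eq-id}. Then $\langle t,Y_i\rangle=w$ and $Z_X(t)=\sum_j e^{a_jw}$, so we obtain \eqref{eq-one}. By Lemma \ref{lem-zero}, the $a_j$ have a common value, which we write as $1/c$. Thus $\langle c\eta',X_j\rangle=1=\langle\eta,X_j\rangle$ for all $j$. Since $X$ spans $\R^s$, we get $\eta=c\eta'$.

Now $b_i=c$ for all $i$, and \eqref{eq-id} reads $Z_Y=Z_X^c$. If $c=n/n'$, then
$$
Z_{X^{(n)}}=Z_X^n=Z_Y^{n'}=Z_{Y^{(n')}}.
$$
Comparing coefficients, we conclude that $X^{(n)}$ is a permutation of $Y^{(n')}$. $\Box$

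\begin{remark}
The converse holds as well \cite[Lemma 8.6]{FRZ}. Let $X$ be $\eta$-coplanar and let $z$ belong to the semi-group generated by $X^{(n)}$. Every word representing $z$ has length $\langle\eta,z\rangle$, a multiple of $n$. So $z$ has the same multiplicity for $X$ and for $X^{(n)}$. The proof of Theorem \ref{thm-growth} shows that $k^{-1}\log\m(z_k)\to\gamma_X(\theta)$ for any $z_k\in\CJ$ with $z_k=k\theta+O(1)$. Since $\bC_{X^{(n)}}=\bC_X$, we may choose the $z_k$ in the semi-group of $X^{(n)}$, and we get $\gamma_{X^{(n)}}=\gamma_X$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CGST} W. Cook, A. M. H. Gerards, A. Schrijver and \'E. Tardos, {\it Sensitivity theorems in integer linear programming}, Math. Programming, \textbf{34} (1986), 251--264.

\bibitem{FM} K. J. Falconer and D. T. Marsh, {\it On the Lipschitz equivalence of Cantor sets}, Mathematika, \textbf{39} (1992), 223--233.

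\bibitem{FRZ} A. H. Fan, H. Rao and Y. Zhang, {\it Higher dimensional Frobenius problem: Maximal saturated cone, growth function and rigidity}, J. Math. Pures Appl., \textbf{104} (2015). Numbering refers to arXiv:1411.7118.

\bibitem{GQS} R. Grigorchuk, J.-F. Quint and A. Shaikh, {\it Multivariate growth and cogrowth}, arXiv:2303.04190.

\bibitem{LM} G. Letac and M. Mora, {\it Natural real exponential families with cubic variance functions}, Ann. Statist., \textbf{18} (1990), 1--37.

\bibitem{Q} J.-F. Quint, {\it Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv., \textbf{77} (2002), 563--608.

\bibitem{RRW} H. Rao, H. J. Ruan and Y. Wang, {\it Lipschitz equivalence of Cantor sets and algebraic properties of contraction ratios}, Trans. Amer. Math. Soc., \textbf{364} (2012), 1109--1126.

\bibitem{RZ} H. Rao and Y. Zhang, {\it Higher dimensional Frobenius problem and Lipschitz equivalence of Cantor sets}, J. Math. Pures Appl., \textbf{104} (2015); arXiv:1411.7116.

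\end{thebibliography}

\end{document}
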